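\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{On Uniqueness in Law and the Rate of Particle Approximation for Superprocesses with Interactive Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniqueness in law is proved for superprocesses whose branching rate depends on the position of an individual and on the current state of the whole population. The rate is positive, measurable in the position and of class $C^{1+\beta}$ in the measure, for some $\beta\in(0,1]$. It need not be close to a constant, and the spatial motion is any Feller process. The result covers super-Brownian motion with a nonlocal density-dependent branching rate in every dimension. The associated branching particle systems converge weakly with every order less than $(1+\beta)/2$.
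\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper is concerned with measure-valued branching diffusions in which the population determines its own branching rate. Let $E$ be a compact metric space and let $A$ be the generator of a conservative Feller semigroup $P_t$ on $C(E)$. Let $\cM$ be the space of finite measures on $E$ with the weak topology. On a filtered probability space $(\Omega,\cF,\{\cF_t\},\bP)$, consider a continuous adapted $\cM$-valued process $X_t$, $t\in[0,T]$, with non-random $X_0$, such that for every $\varphi\in D(A)$,
\begin{equation}
M_t(\varphi)=X_t(\varphi)-X_0(\varphi)-\int_0^tX_s\big(A\varphi+b(X_s,\cdot)\varphi\big)ds \label{mp1}
\end{equation}
is a continuous local martingale with
\begin{equation}
\langle M(\varphi)\rangle_t=2\int_0^tX_s\big(\gamma(X_s,\cdot)\varphi^2\big)ds. \label{mp2}
\end{equation}
Here $\mu(\varphi)=\int\varphi\,d\mu$. The growth rate $b$ and the branching rate $\gamma>0$ are Borel functions on $\cM\times E$. Motions in $\bR^d$ are included by compactification (see subsection 2.3).

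Processes of this kind describe large populations whose reproduction is regulated by crowding (see \cite{MeR93,EKL24}). A typical rate is
\begin{equation}
\gamma(\mu,x)=G\Big(x,\int\psi(x,y)\mu(dy)\Big), \label{ex}
\end{equation}
where the integral is the population density perceived at $x$.

For $b=0$, the natural approximation of $X$ is the following particle system. The initial particles form a Poisson random measure with intensity $nX_0$, and they move independently with generator $A$. Let $Y^n_t$ put mass $1/n$ at each particle alive at time $t$. A particle at $x$ splits in two at rate $n\gamma(Y_t^n,x)$, and it dies at the same rate. We say that $Y^n$ has weak order $\kappa$ if $|\bE F(Y_T^n)-\bE F(X_T)|\le Cn^{-\kappa}$ for smooth functionals $F$.

For bounded continuous coefficients, solutions of (\ref{mp1})--(\ref{mp2}) are obtained as limit points of such systems (M\'el\'eard and Roelly \cite{MeR93}). Uniqueness in law is classical when there is no interaction, and Dawson's Girsanov theorem \cite{Daw78} allows a state-dependent $b$. State-dependent motions with Lipschitz coefficients were treated by Perkins \cite{Per92,Per02} and by Donnelly and Kurtz \cite{DoK99}.

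Uniqueness for a state-dependent $\gamma$ is a long-standing problem; see \cite[Chapter V]{Per02} and the introductions of \cite{ABBP02,BaP04}. Perkins \cite{Per95} covered certain rates that arise from attaching weights to lines of descent. For the Fleming--Viot analogue, Dawson and March \cite{DaM95} proved uniqueness when the sampling rate is close to a constant in a strong norm. For finite $E$, the problem was solved by Athreya, Barlow, Bass and Perkins \cite{ABBP02} and by Bass and Perkins \cite{BaP03}. Countable $E$ was considered in \cite{BaP04} under additional hypotheses.

On the line there is a related problem, in which the noise coefficient is a function of the value of the density at one point. It was studied by Mytnik \cite{Myt98}, Mytnik and Perkins \cite{MyP11}, and recently by Han \cite{Han26} and Li, Xiong and Yang \cite{LXY26}. These works deal with function-valued stochastic heat equations, whereas super-Brownian motion has no density for $d\ge2$. As far as we know, uniqueness for Brownian motion in $\bR^d$ with the rate (\ref{ex}) has been open even for smooth $G$ and $\psi$ with $G$ bounded above and below.

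We prove uniqueness for every Feller motion and every positive rate of class $C^{1+\beta}$, in the sense of subsection 2.2, with no smallness condition. The plan of the proof comes from the analysis of the weak Euler scheme by Mikulevi\v{c}ius and Zhang \cite{MiZ10}. One writes the weak error through the backward Kolmogorov equation, proves regularity of its solution, and bounds the local error by smoothing at an optimal scale. We apply this plan to the Kolmogorov equation of the particle system. The resulting bound holds for an arbitrary solution $X$, and uniqueness follows.

The difficulty is in the regularity estimate. Adding one particle changes the rate of each of about $n$ other particles by about $1/n$. In the supremum norm this term has the same order as the principal part, so it cannot be absorbed unless the interaction is weak. However, it involves second differences of the solution only through their \emph{average} over the population. The main new step, Lemma \ref{avg}, shows that this average is much smaller than the supremum.

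The other tools are known. They are Poisson sampling of a superprocess (see Kurtz and Rodrigues \cite{KuR11}), Bernstein's method of applying the generator to squares of derivatives, and the multiscale approach to Schauder estimates of Campanato and Safonov.

Section 2 contains the assumptions and the main result. The Kolmogorov equation is studied in Section 3, and the proofs are completed in Section 4.

\section{Notation and Main Result}

\subsection{Notation}

Write $|\mu|=\mu(E)$. A Borel function $F$ on $\cM$ is called \emph{smooth} if there are Borel functions $F^{(k)}$ on $\cM\times E^k$, bounded on each set $\{|\mu|\le R\}\times E^k$, such that $F^{(0)}=F$ and
\begin{equation*}
F^{(k)}(\mu';x)-F^{(k)}(\mu;x)=\int_0^1\!\!\int F^{(k+1)}\big(\mu+s(\mu'-\mu);x,y\big)(\mu'-\mu)(dy)ds
\end{equation*}
for all $k\ge0$, $\mu,\mu'\in\cM$ and $x\in E^k$. We write $F\in C_b^\infty(\cM)$ if every $F^{(k)}$ is bounded. An example is $F(\mu)=e^{-\mu(\varphi)}$ with $0\le\varphi\in C(E)$. For a function of $(\mu,z)\in\cM\times E$, the derivatives are taken in $\mu$ and are required to be jointly Borel.

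Let $\cN\subset\cM$ be the set of finite sums of unit point masses. Sums over $z\in\eta$, $\eta\in\cN$, count multiplicities. For a function $f$ on $\cN$, put
\begin{align*}
D_xf(\eta)&=f(\eta+\delta_x)-f(\eta),&&x\in E,\\
\Delta_zf(\eta)&=f(\eta+\delta_z)+f(\eta-\delta_z)-2f(\eta)=D_z^2f(\eta-\delta_z),&&z\in\eta,
\end{align*}
and $|f|_k=\sup|D_{x_1}\cdots D_{x_k}f(\eta)|$, the supremum being over $\eta,x_1,\dots,x_k$. Thus $|f|_0$ is the supremum norm and $|f|_{k+1}\le2|f|_k$. For an integer $m\ge1$, telescoping gives
\begin{equation}
\Big|D_xf(\eta)-\frac{f(\eta+m\delta_x)-f(\eta)}{m}\Big|\le(m-1)|f|_2. \label{tay}
\end{equation}
Hence $|f|_j\le2m^{-1}|f|_{j-1}+m|f|_{j+1}$ for all real $m>0$, and so $|f|_j^2\le8|f|_{j-1}|f|_{j+1}$. It follows that
\begin{equation}
|f|_j\le C(k)|f|_0^{1-j/k}|f|_k^{j/k},\quad 0\le j\le k. \label{int}
\end{equation}

We denote by $\Pi_\mu$ the expectation over a Poisson random measure $\eta$ with intensity $n\mu$. For bounded Borel $g$ and $f$, we have the Mecke formula and the Poincar\'e inequality (Theorems 4.1 and 18.7 in \cite{LaP17}):
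\begin{align}
\Pi_\mu\sum_{z\in\eta}g(\eta,z)&=n\int\Pi_\mu\, g(\eta+\delta_z,z)\,\mu(dz), \label{mecke}\\
\Pi_\mu(f-\Pi_\mu f)^2&\le n\int\Pi_\mu(D_zf)^2\mu(dz)\le n|\mu|\,|f|_1^2. \label{poinc}
\end{align}
Constants $C$ may change from line to line. They never depend on $n$ or on the smoothing parameter $h$.

\subsection{Assumptions and Main Result}

Let $\beta\in(0,1]$. We define the class $C^{1+\beta}$ by the rate of approximation by smooth functions.

\medskip
\textbf{A}($\beta$). There are constants $0<\lambda\le\Lambda$ and $K_k$, $k\ge0$, and smooth functions $\gamma_h$, $h\in(0,1]$, such that $\lambda\le\gamma,\gamma_h\le\Lambda$ and, for all values of the arguments,
\begin{gather*}
(1+|\mu|)|\gamma-\gamma_h|\le K_0h^{1+\beta},\qquad (1+|\mu|)|\gamma_h^{(1)}|\le K_1,\\
(1+|\mu|)|\gamma_h^{(k)}|\le K_kh^{1+\beta-k},\quad k\ge2.
\end{gather*}

\textbf{A}$_{\rm loc}$($\beta$). For each $R$, the inequalities in A($\beta$) hold on $\{|\mu|\le R\}$, with constants and functions $\gamma_h$ that may depend on $R$.

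\medskip
Our main result consists of the following two statements.

\begin{theorem}
\label{main} Let $\beta\in(0,1]$. Assume that \textup{A$_{\rm loc}$($\beta$)} holds and that $b$ is bounded on each set $\{|\mu|\le R\}\times E$. Then any two solutions of \textup{(\ref{mp1})--(\ref{mp2})} with the same $X_0$ have the same law on $C([0,T];\cM)$.
\end{theorem}

\begin{theorem}
\label{rate} Let $\beta\in(0,1]$. Assume that \textup{A($\beta$)} holds and $b=0$, and let $X$ solve \textup{(\ref{mp1})--(\ref{mp2})}. Then for every $F\in C_b^\infty(\cM)$ and $\kappa<(1+\beta)/2$ there is a constant $C$ such that
\begin{equation*}
|\bE F(Y_T^n)-\bE F(X_T)|\le Cn^{-\kappa},\quad n\ge1.
\end{equation*}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item A smooth $\gamma$ that is bounded away from zero on each set $\{|\mu|\le R\}\times E$ satisfies \textup{A$_{\rm loc}$(1)}, with $\gamma_h=\gamma$.
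\item No continuity in the position is assumed. Existence of a solution is not part of the statements; for continuous coefficients see \textup{\cite{MeR93}}.
\item The theorems do not cover rates that are only H\"older or Lipschitz in $\mu$, or motions that depend on $\mu$. For finite $E$, the results of \textup{\cite{ABBP02,BaP03}} require less regularity.
\end{enumerate}
\end{remark}

\subsection{Super-Brownian motion with a density-dependent branching rate}

\begin{proposition}
\label{sbm} Let $d,m\ge1$, and let $\psi:\bR^d\times\bR^d\to\bR^m$ be bounded and Borel. Let $G:\bR^d\times\bR^m\to(0,\infty)$ be Borel. Assume that, uniformly in $x\in\bR^d$ and locally uniformly in $w\in\bR^m$, the functions $G$, $1/G$ and $\nabla_wG$ are bounded and $\nabla_wG$ is $\beta$-H\"older in $w$. Let $\gamma$ be given by \textup{(\ref{ex})} and let $b$ be as in Theorem \ref{main}. Then uniqueness in law holds for \textup{(\ref{mp1})--(\ref{mp2})} on $\bR^d$, with $A=\frac12\sum_i\partial_i^2$ and test functions in $C_b^2(\bR^d)$.
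\end{proposition}

\begin{proof}
Take $E=\bR^d\cup\{\infty\}$, where $\infty$ is a trap. Extend $\psi$ by zero and put $G(\infty,\cdot)=1$. Put $b=0$ if $x=\infty$ or $\mu$ charges $\infty$. Constants and $C_0^\infty(\bR^d)$ span a core, so a solution on $\bR^d$ is a solution on $E$.

Let $G_h$ be the convolution of $G$ in $w$ with an even nonnegative mollifier of width $h$. Locally in $w$ we have $|G-G_h|\le Ch^{1+\beta}$, $|\nabla_w G_h|\le C$ and $|\nabla_w^kG_h|\le C_kh^{1+\beta-k}$ for $k\ge2$. Define $\gamma_h$ by (\ref{ex}) with $G_h$ in place of $G$. Then $\gamma_h^{(k)}=\nabla_w^kG_h[\psi(x,y_1),\dots,\psi(x,y_k)]$, so A$_{\rm loc}$($\beta$) holds and Theorem \ref{main} applies.
\end{proof}

\section{Backward Kolmogorov Equation}

In this section A($\beta$) is assumed. We slow down time and consider the $\cN$-valued Markov process $nY^n_{t/n}$. Its particles move according to $P_{t/n}$. In the configuration $\eta$, a particle at $z$ splits and dies at the rate $a(\eta,z)=\gamma(\eta/n,z)$.

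Let $Q_t$ be the semigroup of this process, and let $\cS_t$ be the semigroup of the same motion without branching. Conditioning on the first event gives the backward equation in its mild form: for bounded Borel $f$,
\begin{equation}
Q_tf=\cS_tf+\int_0^t\cS_rBQ_{t-r}f\,dr,\qquad Bf(\eta)=\sum_{z\in\eta}a(\eta,z)\Delta_zf(\eta). \label{kol}
\end{equation}

\begin{theorem}
\label{reg} Let $\eps\in(0,1/2)$, $F\in C_b^\infty(\cM)$ and $f(\eta)=F(\eta/n)$. There is a constant $C$ such that, for all $n\ge1$ and $t\ge0$, the function $u=Q_tf$ satisfies $n^2|u|_2\le Cn^{3\eps}$. Moreover, $u=u'+u''$ with bounded Borel $u',u''$ such that
\begin{equation*}
n^3|u'|_3\le Cn^{5\eps+(1-\beta)/2},\qquad n^2|u''|_2\le Cn^{5\eps-\beta/2}.
\end{equation*}
\end{theorem}

We first prove a smoothing estimate for the equation with the rate $\gamma_h$ over times of order $nh$. Theorem \ref{reg} then follows by combining these estimates for dyadic $h$.

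\subsection{Kolmogorov Equation with Smooth Coefficients}

Let $Q^h_t$ be the semigroup corresponding to $\gamma_h$. In this subsection only, $a(\eta,z)=\gamma_h(\eta/n,z)$, and $B$ is defined with this $a$. By A($\beta$),
\begin{equation}
|D_xa(\eta,z)|\le\frac{K_1}{n+|\eta|},\qquad
|D_{x_1}\cdots D_{x_l}a(\eta,z)|\le\frac{K_lh^\beta(nh)^{1-l}}{n+|\eta|},\quad l\ge2. \label{da}
\end{equation}

\begin{proposition}
\label{smooth} Let $\eps>0$, $k\ge1$, $h\le n^{-\eps}$ and $s_0\ge1/2$. Let $f$ be Borel with $|f|_j\le c_js_0^{-j}$ for all $j\ge0$. Then
\begin{equation*}
|Q_s^hf|_k\le Cn(s+s_0)^{-k}\quad\text{whenever }s\ge0\text{ and } s+s_0\le2nh.
\end{equation*}
The constant $C$ depends only on $\eps,k,\beta,\lambda,\Lambda$ and finitely many of the $K_j$ and $c_j$.
\end{proposition}

The factor $n$ is harmless because $k$ is arbitrary: by (\ref{int}), it becomes $n^{j/k}$ in the estimate of $|Q_s^hf|_j$.

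\subsubsection{Equations for the differences}

We use systems made of finitely many particles and a fixed number of additional points, called \emph{marks}. Between events, all the points move independently according to $P_{t/n}$. We call this the free motion. The events are splittings, deaths and immigrations of particles. They occur one at a time, with predictable intensities whose sum is at most a constant times one plus the number of particles.

For a Borel function $v$ of time and of the positions, we write $\partial v=g$ (respectively $\partial v\ge g$) if $v-\int g\,dt$ is a right-continuous martingale (respectively submartingale) under the free motion. Suppose that $v$ and $g$ grow at most polynomially in the number of particles. Optional stopping between successive events and compensation of the jumps give Dynkin's formula: along the system, $v$ has drift equal to (respectively at least)
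\begin{equation*}
g+\sum_{\text{events}}(\text{intensity})\times(\text{jump of }v).
\end{equation*}
If $\partial v=g$ and $\phi$ is convex, then $\partial\phi(v)\ge\phi'(v)g$ by the It\^o--Meyer formula.

Fix $s$ and a bounded Borel $f$, and let $u(t)=Q^h_{s-t}f$, $t\in[0,s]$. By (\ref{kol}) and the strong Markov property, $\partial u=-Bu$. For marks $x=(x_1,\dots,x_k)$, put
\begin{equation*}
v_k(t,\eta;x)=D_{x_1}\cdots D_{x_k}u(t,\eta),
\end{equation*}
and let $x^{(i)}$ be $x$ with $x_i$ omitted.

\begin{lemma}
\label{diff} For every $k\ge0$,
\begin{equation*}
-\partial v_k=Bv_k+\sum_{i=1}^ka(\eta+\delta_{x_i},x_i)D_{x_i}v_k+G_k+R_k,
\end{equation*}
where
\begin{equation*}
G_k=\sum_{i=1}^k\sum_{z\in\eta}D_{x_i}a(\eta,z)\big[\Delta_zv_{k-1}(\eta;x^{(i)})+\Delta_zv_k(\eta;x)\big],
\end{equation*}
and
\begin{equation*}
|G_k|\le kK_1|u(t)|_{k+1},\qquad |R_k|\le Ch^\beta\sum_{l=1}^{k}(nh)^{-l}|u(t)|_{k+1-l}.
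\end{equation*}
\end{lemma}

\begin{proof}
For $I\subseteq[k]=\{1,\dots,k\}$, write $\delta_I=\sum_{i\in I}\delta_{x_i}$ and $D_I=\prod_{i\in I}D_{x_i}$. The function $v_k$ is an alternating sum of the functions $u(t,\eta+\delta_I)$, and marks move as particles do. Hence
\begin{equation*}
-\partial v_k=D_{[k]}Bu=\sum_{z\in\eta}D_{[k]}\big[a(\cdot,z)\Delta_zu\big]+\sum_{i=1}^kD_{[k]\setminus\{i\}}\big[a(\cdot+\delta_{x_i},x_i)D_{x_i}^2u\big].
\end{equation*}
Expand both sums by the product rule
\begin{equation*}
D_J(gg')(\eta)=\sum_{I\subseteq J}D_Ig(\eta)\,D_{J\setminus I}g'(\eta+\delta_I).
\end{equation*}
The terms with $I=\emptyset$ give the first two terms of the statement.

The terms with $|I|=1$ in the first sum give $G_k$, because the bracket in $G_k$ equals $\Delta_zv_{k-1}(\eta+\delta_{x_i};x^{(i)})$. This identity and (\ref{da}) also give the bound on $G_k$.

The remaining terms form $R_k$. They have $|I|=l+1$ in the first sum or $|I|=l$ in the second, with $l\ge1$. By (\ref{da}), each of them contributes at most $Ch^\beta(nh)^{-l}|u(t)|_{k+1-l}$.
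\end{proof}

\subsubsection{Estimate of the averaged second differences}

In the next lemma, $\ell$ is the number of particles needed to change $v_p$ appreciably, and $N$ is the size of the population. The supremum bound would give $CLS\,N/\ell$ on the right of (\ref{gain}). The lemma lowers the exponent of $N/\ell$.

\begin{lemma}
\label{avg} Let $p\ge0$, $L\ge1$, $\ell>0$, $1\le\tau:=L\ell\le N$ and $0\le\tau'\le\tau\wedge s$. Assume that on $[0,\tau']$,
\begin{align*}
|v_{p+j}|&\le S\ell^{-j},&&0\le j\le4,\\
|\partial v_{p+j}+Bv_{p+j}|&\le S\ell^{-j-1},&&0\le j\le2.
\end{align*}
Let $x_t$ be a vector of $p$ marks, and let $\xi_t$ be a population with $|\xi_0|\le2N$. Assume that each particle $z\in\xi_t$ splits at a rate $r_t(z)\in[\lambda,\Lambda]$ and dies at the same rate, that immigrants arrive at total rate at most $C_0$, and that
\begin{equation}
\sum_{z\in\xi_t}|r_t(z)-a(\xi_t,z)|\le C_0\tau. \label{mis}
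\end{equation}
Then, with $C=C(\lambda,\Lambda,K_1,C_0)$,
\begin{equation}
\bE\int_0^{\tau'}\sum_{z\in\xi_t}|\Delta_zv_p(t,\xi_t;x_t)|\,dt\le CL^2S\,(N/\ell)^{5/6}. \label{gain}
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=\ell/N\le1$ and $\rho=\ell\alpha^{1/6}$. We have $\bE|\xi_t|\le2N+C_0\tau\le CN$. Therefore a time interval of length $\rho$ contributes at most
\begin{equation}
C\rho NS\ell^{-2}=CS\alpha^{-5/6} \label{short}
\end{equation}
to the left side of (\ref{gain}). In particular, we may assume $\tau'>\rho$.

\emph{Step 1. Tagged particles.} For $j=0,1,2$, let $\xi^{(j)}$ be the set of ordered $j$-tuples of distinct particles of $\xi$. For $j=0$ it consists of the empty tuple. For $y\in\xi^{(j)}$, put
\begin{equation*}
\xi^y=\xi-\sum_i\delta_{y_i},\qquad V^y=v_{p+j}(t,\xi^y;x,y).
\end{equation*}
Let $\phi\ge0$ be convex. We list the effects of the events on $\sum_{y\in\xi^{(j)}}\phi(V^y)$.

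If $y_i$ dies, the term $\phi(V^y)$ disappears. If $y_i$ splits, this term is replaced by two terms, both equal to $\phi(V^y+D_{y_i}v_{p+j})$. Together these two events contribute
\begin{equation*}
2r(y_i)\big[\phi(V^y+D_{y_i}v_{p+j})-\phi(V^y)\big]
\end{equation*}
to the drift. So we may compute the drift as if the tuple $y$ were permanent and $\xi^y$ had the following transitions:
\begin{itemize}
\item each $z\in\xi^y$ splits and dies at rate $r(z)$;
\item the immigrants are added;
\item a particle is added at each $y_i$ at rate $2r(y_i)$.
\end{itemize}
This list omits only two kinds of new nonnegative terms. The first are the tuples that contain a new immigrant. The second occur for $j=2$: when $z$ splits, its offspring form two new ordered pairs, and for each of them
\begin{equation}
V^y=v_{p+2}(t,\xi-\delta_z;x,z,z)=\Delta_zv_p(t,\xi;x). \label{twin}
\end{equation}

Let $\Gamma^y$ be $\partial v_{p+j}$ plus the sum of (rate)$\times$(jump of $V^y$) over the listed transitions. By (\ref{mis}) and (\ref{da}), $\sum_{z\in\xi^y}|r(z)-a(\xi^y,z)|\le C\tau$. The last two kinds of transitions have bounded total rate and jumps of size at most $S\ell^{-j-1}$. Hence
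\begin{equation}
|\Gamma^y|\le CS\ell^{-j-1}+C\tau S\ell^{-j-2}\le CLS\ell^{-j-1}. \label{gam}
\end{equation}
By convexity, the tuple $y$ contributes at least $\phi'(V^y)\Gamma^y$ to the drift.

For $\phi(V)=V^2$ there is also the sum of (rate)$\times$(jump)$^2$. The death of $z\in\xi^y$ changes $V^y$ by $-V^{(y,z)}$. Thus, for $j=0,1$, the drift of $\sum_{y\in\xi^{(j)}}(V^y)^2$ is at least
\begin{equation}
\lambda\sum_{y\in\xi^{(j+1)}}(V^y)^2-CLS\ell^{-j-1}\sum_{y\in\xi^{(j)}}|V^y|. \label{energy}
\end{equation}

\emph{Step 2. Two energy estimates.} Let
\begin{equation*}
I_j(t)=\bE\int_0^t\sum_{y\in\xi_{t'}^{(j)}}(V_{t'}^y)^2dt'.
\end{equation*}
By (\ref{energy}) with $j=0$,
\begin{equation*}
I_1(\tau')\le CS^2+C\tau LS^2/\ell\le CL^2S^2.
\end{equation*}
Choose $t_1\in[\tau'-\rho,\tau']$ such that $\bE\sum_{y\in\xi_{t_1}}(V^y_{t_1})^2\le I_1(\tau')/\rho$. By (\ref{energy}) with $j=1$ and the Cauchy--Schwarz inequality,
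\begin{equation}
I_2(t_1)\le\frac{CL^2S^2}{\rho}+CLS\ell^{-2}(\tau N)^{1/2}LS\le CL^3S^2\ell^{-1}\alpha^{-1/2}. \label{i2}
\end{equation}

\emph{Step 3. Pairs of close relatives.} We now pass from all pairs to the diagonal terms (\ref{twin}). Give a pair $y\in\xi_t^{(2)}$ the weight $w_t(y)=e^{-(t-t_0)/\rho}$ if its two lines of descent separated at a splitting at time $t_0\in[0,t]$. Put $w_t(y)=0$ if the two particles have no common ancestor in $[0,t]$. Let
\begin{equation*}
W_t=\sum_{y\in\xi_t^{(2)}}w_t(y),\qquad \Psi_t=\sum_{y\in\xi_t^{(2)}}w_t(y)|V_t^y|.
\end{equation*}
When a member of a pair splits, both resulting pairs inherit its weight. The two pairs in (\ref{twin}) start with weight one. So the computation of Step 1 applies to these weighted sums.

For $W$ it gives $\frac{d}{dt}\bE W_t=-\rho^{-1}\bE W_t+2\bE\sum_{z\in\xi_t}r_t(z)$. Since $W_0=0$, we obtain $\bE W_t\le C\rho N$. For $\Psi$, by (\ref{twin}) and (\ref{gam}), the drift is at least
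\begin{equation*}
2\lambda\sum_{z\in\xi_t}|\Delta_zv_p|-\rho^{-1}\Psi_t-CLS\ell^{-3}W_t.
\end{equation*}
Therefore
\begin{equation*}
2\lambda\bE\int_0^{t_1}\sum_{z\in\xi_t}|\Delta_zv_p|\,dt\le\bE\Psi_{t_1}+\frac1\rho\bE\int_0^{t_1}\Psi_tdt+CLS\ell^{-3}\tau\rho N.
\end{equation*}
The first term on the right is at most $S\ell^{-2}\bE W_{t_1}\le CS\alpha^{-5/6}$. The third equals $CL^2S\alpha^{-5/6}$. Since $w^2\le w$, the Cauchy--Schwarz inequality and (\ref{i2}) bound the second by
\begin{align*}
C\rho^{-1}(\tau\rho N)^{1/2}I_2(t_1)^{1/2}&\le C(LN\alpha^{-1/6})^{1/2}L^{3/2}S\ell^{-1/2}\alpha^{-1/4}\\
&=CL^2S\alpha^{-5/6}.
\end{align*}
The interval $[t_1,\tau']$ is covered by (\ref{short}).
\end{proof}

\subsubsection{Proof of Proposition \ref{smooth}}

Fix $\theta>0$ with $\theta\le\eps\beta/72$ and $\theta k(k+3)/2\le1$, and put $L=n^\theta$. For bounded $n$ the assertion follows from $|Q_s^hf|_k\le2^kc_0$. So we assume that $n$ is large, and in particular that $L\ge4$.

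\emph{Step 1. Choice of the order and the scale.} Let $\ell_i(s)=(s+s_0)L^{-i-1}$ and
\begin{equation*}
\Theta=\sup\big\{\ell_1(s)\cdots\ell_j(s)\,|Q_s^hf|_j:\ j\ge0,\ s\ge0,\ s+s_0\le2nh\big\}.
\end{equation*}
Since $L^{k(k+3)/2}\le n$, it is enough to show that $\Theta\le C$.

If $j\ge1$ and $\ell_j(s)\le1/2$, the term of order $j$ is at most the term of order $j-1$. So we may restrict the supremum to $j=0$ and to those $j$ for which $\ell_j(s)>1/2$. These satisfy $j\le2/\theta$, and therefore $\Theta<\infty$. Choose such a pair $(q,s)$ whose term is at least $\Theta/2$. If $q=0$, then $\Theta\le2c_0$. Assume now that $q\ge1$ and $\Theta>0$, and put
\begin{equation*}
\ell=\ell_q(s),\quad \tau=L\ell,\quad \tau'=\tau\wedge s,\quad m=\lceil\ell L^{-2}\rceil,\quad e_j=\frac{\Theta}{\ell_1(s)\cdots\ell_j(s)}.
\end{equation*}
Then $1\le m\le\tau\le(s+s_0)/2\le nh$ and $\tau/m\le L^3$.

Let $u(t)=Q^h_{s-t}f$. For $t\le\tau'$ we have $s-t+s_0\ge(s+s_0)/2$, so
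\begin{equation}
|u(t)|_j\le2^je_j\quad(j\ge0,\ t\le\tau'),\qquad |u(0)|_q\ge e_q/2. \label{env}
\end{equation}
From the definition of $e_j$ we have $e_{j-1}\le nh\,e_j$, $e_{q-1}=\ell e_q$, $e_{q+1}=Le_q/\ell$, and
\begin{equation*}
e_j\le L^6\ell^{q-j}e_q\quad\text{for }(q-2)\vee0\le j\le q+3.
\end{equation*}
By Lemma \ref{diff} and (\ref{env}), for $j\le q+1$ and $t\le\tau'$,
\begin{equation}
|R_j|\le Ch^\beta e_{j+1},\qquad|\partial v_j+Bv_j|\le Ce_{j+1}. \label{rem}
\end{equation}
Thus, for $p\in\{q-2,q-1\}$ with $p\ge0$, the bounds on $v_{p+j}$ required in Lemma \ref{avg} hold with
\begin{equation}
S=CL^6\ell^{q-p}e_q. \label{S}
\end{equation}

\emph{Step 2. A coupling.} Fix $\eta\in\cN$ and points $x_1,\dots,x_q$, and put $N=n+|\eta|$. Consider $q-1$ marks $x=(x_1,\dots,x_{q-1})$ and two populations $\xi$ and $\omega$, with $\xi_0=\eta$ and $\omega_0=m\delta_{x_q}$. Every particle $z$ of either population splits and dies at rate $a(\xi,z)$. The mark $x_i$ adds a particle to $\xi$, at its current position, at rate $a(\xi+\delta_{x_i},x_i)$. Let
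\begin{gather*}
Z_t=v_{q-1}(t,\xi_t+\omega_t;x_t)-v_{q-1}(t,\xi_t;x_t),\\
\vartheta=\tau'\wedge\inf\{t:|\omega_t|\ge\tau\text{ or }n+|\xi_t|\le N/2\}.
\end{gather*}
By (\ref{tay}) and (\ref{env}),
\begin{equation}
|v_q(0,\eta;x_1,\dots,x_q)|\le\frac{|Z_0|}{m}+C\ell L^{-2}e_{q+1}=\frac{|Z_0|}{m}+\frac{Ce_q}{L}. \label{z0}
\end{equation}

\emph{Step 3. The value at $\vartheta$.} We bound the probabilities of three events.
\begin{itemize}
\item The function $1-\big(1-\frac{1}{1+\lambda(\tau-t)}\big)^j$ is the probability that $j$ particles, splitting and dying at rate $\lambda$, have descendants after a time $\tau-t$. It is concave in $j$, and $a\ge\lambda$. So it is a supermartingale along $j=|\omega_t|$, and $\bP(\omega_\tau\ne0)\le m/(\lambda\tau)$.
\item Since $|\omega_t|$ is a martingale, $\bP(\sup_t|\omega_t|\ge\tau)\le m/\tau$.
\item The process $|\xi_t|-|\eta|$ is the sum of an increasing process and a martingale whose variance at time $\tau$ is at most $C\tau N$. So $n+|\xi_t|$ falls to $N/2$ by time $\tau$ with probability at most $C\tau/N\le Ch$.
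\end{itemize}
Outside these events, either $\vartheta=\tau$ and $Z_\vartheta=0$, or $\vartheta=s<\tau$. In the latter case $|Z_\vartheta|\le c_qs_0^{-q}|\omega_\vartheta|$. Also $s<\tau$ implies $s\le s_0$, and hence $s_0^{-q}\le e_q/\Theta$. Since $\bE|\omega_\vartheta|=m$, we get
\begin{equation}
\frac{\bE|Z_\vartheta|}{m}\le\frac{Ce_{q-1}}{m}\Big(\frac m\tau+h\Big)+\frac{Ce_q}{\Theta}\le Ce_q\Big(\frac1L+L^2h+\frac1\Theta\Big). \label{zend}
\end{equation}

\emph{Step 4. The drift.} Let $\zeta$ be either $\xi$ or $\xi+\omega$. Before $\vartheta$, replacing $\xi$ by $\zeta$ changes each of the rates in Step 2 by at most $K_1\tau/(n+|\xi|)\le C\tau/N$. Recall that $\tau\ge1$ and $\tau/N\le h$. By Lemma \ref{diff} with $k=q-1$, (\ref{da}) and (\ref{rem}), the drift of $v_{q-1}(t,\zeta_t;x_t)$ before $\vartheta$ is bounded in absolute value by
\begin{equation}
\frac CN\sum_{i=1}^{q-1}\sum_{z\in\zeta}|\Delta_zv_{q-2}(\zeta;x^{(i)})|+\frac{C\tau}{N}\sum_{z\in\zeta}|\Delta_zv_{q-1}(\zeta;x)|+Ch^\beta e_q. \label{dr}
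\end{equation}

Before $\vartheta$ we have $|\zeta|\le n+|\xi|$, so $\zeta$ satisfies (\ref{mis}). After $\vartheta$, let $\zeta$ continue with its own rates $a(\zeta,z)$ and no immigration. Lemma \ref{avg} applies to this process, with $S$ given by (\ref{S}). Since $\ell/N\le h$, it yields
\begin{equation*}
\bE\int_0^\vartheta\sum_{z\in\zeta_t}|\Delta_zv_p|\,dt\le CL^8h^{1/6}N\ell^{q-p-1}e_q,\qquad p\in\{q-2,q-1\},\ p\ge0.
\end{equation*}
Inserting this in (\ref{dr}) for both choices of $\zeta$, we obtain
\begin{equation}
\frac{|Z_0-\bE Z_\vartheta|}{m}\le\frac{C\tau}{m}\big(L^8h^{1/6}+h^\beta\big)e_q\le CL^{11}h^{\beta/6}e_q. \label{zdr}
\end{equation}

\emph{Step 5. Conclusion.} By the choice of $\theta$, we have $h^{\beta/6}\le L^{-12}$. Combine (\ref{z0}), (\ref{zend}) and (\ref{zdr}), take the supremum over $\eta,x_1,\dots,x_q$, and use (\ref{env}). The result is
\begin{equation*}
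\frac{e_q}{2}\le Ce_q\Big(\frac1L+\frac1\Theta\Big).
\end{equation*}
The constant does not depend on $n$, because $q\le2/\theta$. For large $n$ we have $C/L\le1/4$, and so $\Theta\le4C$. This proves Proposition \ref{smooth}.

\subsection{Proof of Theorem \ref{reg}}

We return to $a(\eta,z)=\gamma(\eta/n,z)$. For bounded $n$ the theorem is trivial, so let $n$ be large. The number
\begin{equation*}
H=1+n^2\sup_{t\ge0}|Q_tf|_2
\end{equation*}
is finite, since $|Q_tf|_2\le4|f|_0$. Fix $t\ge0$ and an integer $k\ge24/(\eps\beta)$. For $h\in[1/n,n^{-\eps}]$, put $t_h=t\wedge nh$ and
\begin{equation*}
u^h=Q^h_{t_h}Q_{t-t_h}f.
\end{equation*}

Apply Dynkin's formula to $Q_{t-r}f$, $r\in[0,t_h]$, along the particle system with the rate $\gamma_h$. By A($\beta$), the differences between the two rates, summed over the particles, are at most $K_0nh^{1+\beta}$. Hence
\begin{equation}
|u-u^h|_0\le nh\cdot K_0nh^{1+\beta}\cdot Hn^{-2}=K_0h^{2+\beta}H. \label{a0}
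\end{equation}

Next we claim that
\begin{equation}
|u^h|_k\le Cn(nh)^{-k}. \label{ak}
\end{equation}
If $t\ge nh$, this follows from Proposition \ref{smooth} applied to $Q_{t-nh}f$, with $s_0=1/2$ and $c_j=\sup|F|$. If $t<nh$, apply it to $f$, with $s_0=nh$ and $c_j=\sup|F^{(j)}|$.

Let $h_i=2^{-i}n^{-\eps}$ for $0\le i\le I$, where $h_I\in[1/n,2/n)$. Since $h_i^{2+\beta}H\ge n^{-3}$, the estimates (\ref{a0}), (\ref{ak}) and (\ref{int}) give, for $j=2,3$,
\begin{align}
n^j|u^{h_{i+1}}-u^{h_i}|_j&\le Cn^{4j/k}h_i^{2+\beta-j}H\le Cn^{\eps\beta/2}h_i^{2+\beta-j}H, \label{b1}\\
n^j|u^{h_0}|_j&\le Cn^{j\eps+j/k}\le Cn^{(j+1)\eps}. \label{b2}
\end{align}
Also, by (\ref{a0}),
\begin{equation}
n^2|u-u^{h_I}|_2\le4n^2|u-u^{h_I}|_0\le Cn^{-\beta}H. \label{b3}
\end{equation}
Add (\ref{b1})--(\ref{b3}) with $j=2$ and take the supremum over $t$. This gives
\begin{equation*}
H\le Cn^{3\eps}+Cn^{-\eps\beta/2}H,
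\end{equation*}
so $H\le Cn^{3\eps}$ for large $n$.

Finally, choose $i_*$ with $h_{i_*}\in[n^{-1/2},2n^{-1/2})$, and put $u'=u^{h_{i_*}}$ and $u''=u-u'$. The bound on $u''$ follows from (\ref{b3}) and from (\ref{b1}) with $j=2$, $i\ge i_*$. The bound on $u'$ follows from (\ref{b2}) and from (\ref{b1}) with $j=3$, $i<i_*$, since there are at most $C\log n$ such terms.

\section{One Step Estimate and Proof of the Main Result}

We transfer the solution of (\ref{kol}) from $\cN$ to $\cM$ by Poisson sampling. For $F\in C_b^\infty(\cM)$ and $f=F(\cdot/n)$, let
\begin{equation*}
u_t=Q_{n(T-t)}f,\qquad U(t,\mu)=\Pi_\mu u_t.
\end{equation*}
Then $U(0,X_0)=\bE F(Y_T^n)$ and $|U|\le\sup|F|$. For a bounded Borel function $g$ on $E$, define the local error
\begin{equation*}
\mathcal{E}(t,\mu,g)=n^2\int\Pi_\mu\Big[\big(g(z)-a(\eta+\delta_z,z)\big)D_z^2u_t(\eta)\Big]\mu(dz).
\end{equation*}
The following lemma bounds the error made when the rate is evaluated at a sample from $\mu$ instead of at $\mu$ itself.

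\begin{lemma}
\label{step} Assume \textup{A($\beta$)} and let $\kappa<(1+\beta)/2$. There is a constant $C$ such that for all $n\ge1$, $t\le T$ and $\mu\in\cM$,
\begin{equation*}
|\mathcal{E}(t,\mu,\gamma(\mu,\cdot))|\le C(1+|\mu|)^2n^{-\kappa}.
\end{equation*}
\end{lemma}

\subsection{Some Auxiliary Estimates}

\begin{lemma}
\label{bias} Let $\Phi$ be smooth, with $\Phi$, $\Phi^{(1)}$ and $\Phi^{(2)}$ bounded. Then
\begin{equation*}
|\Pi_\mu\Phi(\eta/n)-\Phi(\mu)|\le n^{-1}|\mu|\sup|\Phi^{(2)}|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mu_s=(1-s)\mu+s\eta/n$. By the definition of $\Phi^{(1)}$ and (\ref{mecke}), the difference equals
\begin{equation*}
\int_0^1\!\!\int\Pi_\mu\big[\Phi^{(1)}(\mu_s+s\delta_y/n;y)-\Phi^{(1)}(\mu_s;y)\big]\mu(dy)ds.
\end{equation*}
The integrand is at most $n^{-1}\sup|\Phi^{(2)}|$ in absolute value.
\end{proof}

\begin{lemma}
\label{ito} Let $X$ satisfy \textup{(\ref{mp1})--(\ref{mp2})} with $b=0$ and with $\gamma(X_t,z)$ replaced by a bounded nonnegative predictable field $g_t(z)$. Then, for $s\le t\le T$,
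\begin{equation*}
\bE\Big[U(t,X_t)-\int_s^t\mathcal{E}(r,X_r,g_r)dr\,\Big|\,\cF_s\Big]=U(s,X_s).
\end{equation*}
\end{lemma}

\begin{proof}
Since $g$ is bounded, $\sup_{t\le T}|X_t|$ has moments of all orders. Fix a bounded $\cF_s$-measurable random variable $\chi$. For $r\ge s$ and a function $v$ on $\cN$, put
\begin{equation*}
\pi_r(v)=\bE[\chi\,\Pi_{X_r}v],\qquad \nu_r(v)=n^2\bE\Big[\chi\int g_r(z)\,\Pi_{X_r}D_z^2v\,X_r(dz)\Big].
\end{equation*}
We claim that for all $t\in[s,T]$,
\begin{equation}
\pi_t(v)=\pi_s(\cS_{n(t-s)}v)+\int_s^t\nu_r(\cS_{n(t-r)}v)dr. \label{fw}
\end{equation}

First let $v=v_\varphi$, where $v_\varphi(\eta)=\prod_{z\in\eta}(1-\varphi(z))$, $\varphi\in D(A)$ and $0\le\varphi\le1$. Then
\begin{equation*}
\Pi_\mu v_\varphi=e^{-n\mu(\varphi)},\qquad \cS_{nt}v_\varphi=v_{P_t\varphi},\qquad D_z^2v_\varphi=\varphi(z)^2v_\varphi.
\end{equation*}
By (\ref{mp1})--(\ref{mp2}), the process $X_r(P_{t-r}\varphi)$ is a continuous martingale with quadratic variation $2\int X_r(g_r(P_{t-r}\varphi)^2)dr$. It\^o's formula for $\exp\{-nX_r(P_{t-r}\varphi)\}$ gives (\ref{fw}).

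By uniform approximation, (\ref{fw}) holds for $v_\varphi$ with any continuous $\varphi:E\to[0,1]$. These functions $v_\varphi$ form a multiplicative class that generates the Borel $\sigma$-algebra of $\cN$. The monotone class theorem extends (\ref{fw}) to all bounded Borel $v$. Truncation extends it to $|v(\eta)|\le C(1+|\eta|)$.

Now apply (\ref{fw}) to $u_t$ at time $t$. Apply it also to $nBu_{t'}$ at time $t'$, and integrate over $t'\in[s,t]$. Adding the two identities and using (\ref{kol}) and Fubini's theorem, we obtain
\begin{equation*}
\pi_t(u_t)+\int_s^t\pi_r(nBu_r)dr=\pi_s(u_s)+\int_s^t\nu_r(u_r)dr.
\end{equation*}
By (\ref{mecke}), $\nu_r(u_r)-\pi_r(nBu_r)=\bE[\chi\,\mathcal{E}(r,X_r,g_r)]$. Since $\chi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{step}}

Fix $t,\mu,z$. Choose $\eps\in(0,1/2)$ with $5\eps\le(1+\beta)/2-\kappa$, and let $h=n^{-1/2}$. Put
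\begin{equation*}
J(\eta)=\gamma_h(\mu,z)-\gamma_h(\eta/n,z),\qquad V(\eta)=n^2D_z^2u_t(\eta).
\end{equation*}
By A($\beta$),
\begin{equation*}
|\gamma(\mu,z)-a(\eta+\delta_z,z)-J(\eta)|\le2K_0h^{1+\beta}+K_1/n\le Cn^{-(1+\beta)/2}.
\end{equation*}
By Lemma \ref{bias} and (\ref{poinc}), with variances taken under $\Pi_\mu$,
\begin{equation*}
|\Pi_\mu J|\le K_2|\mu|h^{\beta-1}n^{-1}=K_2|\mu|n^{-(1+\beta)/2},\qquad \mathrm{Var}\,J\le K_1^2|\mu|/n.
\end{equation*}
By Theorem \ref{reg} and (\ref{poinc}), we have $|V|\le Cn^{3\eps}$ and
\begin{equation*}
(\mathrm{Var}\,V)^{1/2}\le n^2|u''|_2+(n|\mu|)^{1/2}n^2|u'|_3\le C(1+|\mu|)^{1/2}n^{5\eps-\beta/2}.
\end{equation*}
Since $|\Pi_\mu(JV)|\le|\Pi_\mu J|\sup|V|+(\mathrm{Var}\,J\;\mathrm{Var}\,V)^{1/2}$, it follows that
\begin{equation*}
\big|\Pi_\mu\big[(\gamma(\mu,z)-a(\eta+\delta_z,z))V\big]\big|\le C(1+|\mu|)n^{5\eps-(1+\beta)/2}.
\end{equation*}
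Integrating against $\mu(dz)$ proves the lemma.

\subsection{Proof of Theorem \ref{rate}}

By Lemma \ref{ito} with $g_t=\gamma(X_t,\cdot)$,
\begin{equation*}
\bE F(X_T)-\bE F(Y_T^n)=\bE\big[F(X_T)-U(T,X_T)\big]+\bE\int_0^T\mathcal{E}\big(t,X_t,\gamma(X_t,\cdot)\big)dt.
\end{equation*}
By Lemma \ref{bias}, the first term is at most $C/n$ in absolute value. By Lemma \ref{step} and the bound $\sup_{t\le T}\bE|X_t|^2\le C$, the second is at most $Cn^{-\kappa}$.

\subsection{Proof of Theorem \ref{main}}

\emph{The case $b=0$.} Fix $R>|X_0|$ and a smooth function $\chi_R:[0,\infty)\to[0,1]$ that equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$. The rate
\begin{equation*}
\gamma^R(\mu,z)=\chi_R(|\mu|)\gamma(\mu,z)+1-\chi_R(|\mu|)
\end{equation*}
satisfies A($\beta$), with the functions $\gamma_h$ cut off in the same way. Fix $s<t\le T$ and $F\in C_b^\infty(\cM)$. Let $U^{n,R}$ be the function $U$ built from the rate $\gamma^R$ and the terminal time $t$.

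Let $X$ be any solution and let $\sigma=\inf\{r:|X_r|\ge R\}$. Since $|X_r|$ is a nonnegative local martingale, $\bP(\sigma\le T)\le|X_0|/R$. Put $X'_r=X_r$ for $r\le\sigma$, and $X'_r=X_\sigma P_{r-\sigma}$ for $r>\sigma$. Then $|X'_r|\le R$, and Lemma \ref{ito} applies to $X'$ with $g_r=\gamma^R(X_r,\cdot)\mathbf{1}_{\{r\le\sigma\}}$. By Lemma \ref{step}, the local error is at most $C(R)n^{-1/2}$ for $r\le\sigma$. For fixed $n$ and $R$, it is bounded for all $r$.

Take a finite partition of $[s,t]$. Stop the martingale of Lemma \ref{ito} at the first partition point that is not smaller than $\sigma\wedge t$, and then let the mesh tend to zero. On $\{\sigma>t\}$ the stopped value of $U^{n,R}$ is $U^{n,R}(t,X_t)$, which is within $CR/n$ of $F(X_t)$ by Lemma \ref{bias}. On $\{\sigma\le t\}$ we use $|U^{n,R}|\le\sup|F|$. This gives
\begin{equation*}
\bE\big|\bE[F(X_t)|\cF_s]-U^{n,R}(s,X_s)\big|\le C(R)n^{-1/2}+4R^{-1}|X_0|\sup|F|.
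\end{equation*}
Neither $U^{n,R}$ nor the right side depends on the solution. Hence, for $t_1<\dots<t_j=s$ and bounded Borel $\Phi$,
\begin{equation*}
\bE\big[\Phi(X_{t_1},\dots,X_{t_j})F(X_t)\big]=\lim_{R\to\infty}\limsup_{n\to\infty}\bE\big[\Phi(X_{t_1},\dots,X_{t_j})U^{n,R}(s,X_s)\big].
\end{equation*}
The functions $F(\mu)=e^{-\mu(\varphi)}$, $0\le\varphi\in C(E)$, determine finite measures on $\cM$. So the law of $(X_{t_1},\dots,X_{t_j})$ determines the law of $(X_{t_1},\dots,X_{t_j},X_t)$. By induction from $t_1=0$, all solutions have the same finite-dimensional distributions, and therefore the same law.

\emph{The general case.} We use Dawson's change of measure \cite{Daw78}. Extend $M$ to an orthogonal local martingale measure. Let $Z$ be the stochastic exponential of
\begin{equation*}
-\int_0^t\!\!\int\frac{b(X_s,x)}{2\gamma(X_s,x)}M(ds,dx).
\end{equation*}
With $\sigma$ as above, this integral has bounded quadratic variation on $[0,T\wedge\sigma]$. So $Z_{T\wedge\sigma}\bP$ is a probability measure, and under it $|X_{t\wedge\sigma}|$ is a martingale. Thus
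\begin{equation*}
\bE Z_T\ge\bE[Z_{T\wedge\sigma};\sigma>T]\ge1-|X_0|/R.
\end{equation*}
Letting $R\to\infty$ shows that $\mathbf{Q}=Z_T\bP$ is a probability measure, and it is equivalent to $\bP$.

By Girsanov's theorem, $X$ solves (\ref{mp1})--(\ref{mp2}) with $b=0$ under $\mathbf{Q}$, with a martingale measure $\tilde M$. So the law of $X$ under $\mathbf{Q}$ is unique. Finally, $1/Z$ is the stochastic exponential of $\int\!\!\int b/(2\gamma)\,d\tilde M$, and $\tilde M$ is determined by the path of $X$. Hence the joint law of $(X,1/Z_T)$ under $\mathbf{Q}$ is unique, and so is the law of $X$ under $\bP=Z_T^{-1}\mathbf{Q}$. This completes the proof of Theorem \ref{main}.

\end{document}
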